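\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm}{Thm}
\newtheorem*{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\huge Embedded linear Weingarten tori}

\vspace{0.2in}

{\huge Tores de Weingarten lin\'eaires plong\'es}

\vspace{0.5in}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} Alexandrov's sphere theorem fails for non-tubular linear
Weingarten surfaces. We construct embedded real analytic linear
Weingarten tori of hyperbolic type in Euclidean space, in hyperbolic
space and in a hemisphere. For example, infinitely many embedded tori in
$\R^3$ satisfy $K-2H+2=0$.
\end{quote}

\vspace{0.2in}

\begin{quote}
{\bf R\'esum\'e:} Le th\'eor\`eme d'Alexandrov ne s'\'etend pas aux
surfaces de Weingarten lin\'eaires non tubulaires. Nous construisons des
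tores de Weingarten lin\'eaires de type hyperbolique, analytiques et
plong\'es, dans l'espace euclidien, l'espace hyperbolique et un
h\'emisph\`ere. Par exemple, une infinit\'e de tores plong\'es dans
$\R^3$ v\'erifient $K-2H+2=0$.
\end{quote}

\section{Introduction}
We show that round spheres and tubes are not the only closed embedded
linear Weingarten surfaces\footnote{That is, $a_2K+2a_1H+a_0=0$ with
constants $a_i$, not all zero, where $K=\kappa_1\kappa_2$ and
$2H=\kappa_1+\kappa_2$. The relation is elliptic, tubular or hyperbolic
according to whether $a_1^2-a_0a_2$ is positive, zero or negative.}
in Euclidean space. Namely, the relation
\begin{equation}\label{lw}
   (\kappa_1-1)(\kappa_2-1)=-\delta^2,
   \quad\hbox{that is,}\quad K-2H+1+\delta^2=0,
\end{equation}
holds on infinitely many non-congruent embedded real analytic tori
whenever $\frac45\le\delta^2\le\frac54$, whereas it holds on no closed
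embedded surface when $\delta^2\ge3$. Up to scale and orientation,
(\ref{lw}) with $\delta>0$ is the general hyperbolic relation other than
$K={\rm const}<0$. It is also the Euler--Lagrange equation of
$\int H-{\rm area}+(1+\delta^2)\,{\rm volume}$, so the tori are critical
for the total mean curvature at fixed area and volume. We obtain embedded
tori of hyperbolic type in $H^3$ and in an open hemisphere of $S^3$ as
well.

Closed Weingarten surfaces have been studied since the work of Hopf,
Chern and Voss, see \cite{ho51}, \cite{ch55}, \cite{vo59} and
\cite{kust05}. For an elliptic linear relation, Alexandrov's reflection
method shows that a closed embedded solution in $\R^3$ is a round sphere,
see \cite{al58}, \cite{rose94} and \cite{gmm03}; Wente's tori
\cite{we86} therefore have to intersect themselves. In the hyperbolic
case there is no maximum principle. Complete non-compact examples were
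given in \cite{cft03}, \cite{lo08} and \cite{hmt15}. Closest to our work
is the classification of embedded helicoidal pseudospherical fronts by
Musso and Nicolodi \cite{muni19}, who point out that their method also
applies to helicoidal linear Weingarten surfaces of hyperbolic type. To
our knowledge, no closed embedded example was known in any of the three
spaces where Alexandrov's theorem holds\footnote{Flat tori in $S^3$ are
of hyperbolic type, but have no convex point and so do not lie in an
open hemisphere.}.

Our starting point is the Lie geometric treatment of flat fronts by
Burstall, Hertrich-Jeromin and Rossman \cite{bhr10}, extended to linear
Weingarten surfaces in \cite{bhr12}. There the basic object is a parallel
family of fronts, together with its deformation. We accordingly solve the
period problem for a pseudospherical front, which is necessarily singular,
and find the embedded surfaces elsewhere in its parallel family. First we
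single out a helicoidal front whose period closes to one order higher
than is needed to make it a cylinder. The decisive point is that this
front has embedded parallel surfaces. The additional order then allows us
to bend it into rings of large radius. Finally, a deformation of Lawson
type changes the curvature of the ambient space.

The tools come from the integrable theory of surfaces: Sym's formula
\cite{sy85}, \cite{bo94}, and polynomial Killing fields \cite{pist89},
which Melko and Sterling \cite{mest93} applied to pseudospherical fronts.
The bending amounts to opening a node of a spectral curve, an idea used
for constant mean curvature tori in \cite{ekt93}; for bent Delaunay
surfaces of prescribed mean curvature see \cite{camu17}. We carry out the
construction with ordinary differential equations, so that none of this
theory is assumed.

\section{Linear Weingarten surfaces as parallels of fronts}
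Let $\theta:\R^2\to\R$ solve the sine-Gordon equation
\begin{equation}\label{sg}
   \theta_{xx}-\theta_{yy}=\sin\theta\cos\theta .
\end{equation}
With the standard basis $(e_1,e_2,e_3)$ of $\R^3$ and a parameter
$\zeta$, put
\begin{equation}\label{uv}
\begin{aligned}
   U(\zeta)&=\sinh\zeta\cos\theta\,e_1+\cosh\zeta\sin\theta\,e_2
      +\theta_y\,e_3,\\
   V(\zeta)&=\cosh\zeta\cos\theta\,e_1+\sinh\zeta\sin\theta\,e_2
      +\theta_x\,e_3.
\end{aligned}
\end{equation}
Then (\ref{sg}) is equivalent to
\begin{equation}\label{flat}
   V_x-U_y+U\times V=0 .
\end{equation}
Write $[a]$ for the map $z\mapsto a\times z$, and a prime for the
derivative by $\zeta$. By (\ref{flat}) there is a frame
$F:\R^2\to SO(3)$, analytic in $\zeta$, with $dF=F\,[U\,dx+V\,dy]$ and
$F(0)=1$. Define $f$ and $N$ by
$$
   [f]=F'F^{-1},\qquad N=Fe_3 .
$$
Then $df=F(U'dx+V'dy)$. In terms of
$\omega_1=\cosh\zeta\,dx+\sinh\zeta\,dy$ and
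$\omega_2=\sinh\zeta\,dx+\cosh\zeta\,dy$ we have
\begin{equation}\label{dfdn}
\begin{aligned}
   df&=\cos\theta\,\omega_1\,Fe_1+\sin\theta\,\omega_2\,Fe_2,\\
   dN&=\sin\theta\,\omega_1\,Fe_1-\cos\theta\,\omega_2\,Fe_2,
\end{aligned}
\end{equation}
so that $f$ is a front of curvature $-1$ with normal $N$. For $r>0$ the
parallel front $g=f+rN$ is an immersion if
\begin{equation}\label{imm}
   |\tan\theta|<\min\{r,1/r\}.
\end{equation}
Its principal curvatures with respect to $-N$ are then
$$
   \kappa_1=\frac{\sin\theta}{\cos\theta+r\sin\theta},\qquad
   \kappa_2=\frac{\cos\theta}{r\cos\theta-\sin\theta},
$$
and $\kappa_1\kappa_2+(1-r\kappa_1)(1-r\kappa_2)=0$. Hence the rescaled
surface $\frac{r}{1+r^2}\,g$ satisfies (\ref{lw}) with $\delta=1/r$.

If $\gamma\in\R^2$ is a period of $\theta$, then
$F(\,\cdot+\gamma)=F(\gamma)F$. Therefore
$g(\,\cdot+\gamma)=R_\gamma\circ g$, where $R_\gamma$ is the motion
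$z\mapsto F(\gamma)z+f(\gamma)$. Suppose that $F(\gamma)=\exp[L]$ with an
analytic function $L=L(\zeta)$. Differentiating the exponential gives
\begin{equation}\label{dexp}
   f(\gamma)=\int_0^1\exp(t[L])\,L'\,dt,
\end{equation}
so $R_\gamma$ is the time one map of the Killing field
$z\mapsto L\times z+L'$. If $L\neq0$ and $L'\perp L$, this is a rotation
about a line through the angle $|L|$. We arrive at the closing conditions:

\begin{lem}
Let $\gamma_1,\gamma_2$ be linearly independent periods of $\theta$, with
$F(\gamma_i)=\exp[L_i]$. Suppose that {\rm(\ref{imm})} holds and that, at
some value $\zeta=\chi$ and for some integer $n\geq1$,
\begin{equation}\label{close}
   L_1=L_1'=0,\qquad (|L_2|^2)'=0,\qquad |L_2|=2\pi/n .
\end{equation}
Then $g$, taken at $\zeta=\chi$, immerses the torus
$\R^2/(\Z\gamma_1+\Z n\gamma_2)$, and $R_{\gamma_2}$ is a rotation through
$2\pi/n$.
\end{lem}

Embeddedness restricts the relation. Let $\Sigma=\partial\Omega$ be a
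connected closed embedded surface that satisfies (\ref{lw}) with
$\delta>0$. It has no umbilics, so it is a torus and $\int K=0$. Thus
$2\int H=(1+\delta^2)|\Sigma|$. The curvatures in (\ref{lw}) refer to the
inner normal, for otherwise both would be negative at a point farthest
from the origin. Let $P$ be the support function with respect to the outer
normal. We have $\int P=3|\Omega|$ and Minkowski's formulas
$\int HP=|\Sigma|$ and $\int KP=\int H$. Integrating (\ref{lw}) against
$P$ we therefore obtain:

\begin{thm}
A connected closed embedded surface $\Sigma=\partial\Omega$ in $\R^3$
that satisfies {\rm(\ref{lw})} with $\delta>0$ is a torus with
$$
   6(1+\delta^2)\,|\Omega|=(3-\delta^2)\,|\Sigma| .
$$
In particular, there is no such surface when $\delta^2\geq3$.
\end{thm}

\section{A balanced helicoidal surface}
For $0<h<\frac12$ let $\theta=\theta(y)$ be the solution of (\ref{sg})
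with $\theta(0)=0$ and $\theta_y(0)=\sqrt h$. This is a pendulum of energy
$\theta_y^2+\sin^2\theta=h$. Let $Y$ be its period and $\sigma$ the mean
of $\sin^2\theta$ over a period. The substitution
$\sin\theta=\sqrt h\sin t$ gives
$$
   Y=\int_0^{2\pi}\frac{dt}{\sqrt{1-h\sin^2t}},\qquad
   \sigma Y=\int_0^{2\pi}\frac{h\sin^2t\,dt}{\sqrt{1-h\sin^2t}} .
$$
The inequalities of Cauchy--Schwarz and Chebyshev\footnote{The mean of a
product of two increasing functions of $\sin^2t$ is at least the product
of their means. If one of them is decreasing instead, it is at most that
product.} yield
\begin{equation}\label{est}
   Y\leq2\pi(1-h)^{-1/4},\qquad h/2\leq\sigma<h .
\end{equation}

For $\zeta>0$ set $s=\sinh^2\zeta$ and $b=|U|=\sqrt{s+h}$. Any one of
$\zeta$, $s$, $b$ may serve as the parameter, and
$b'=\sqrt{s(1+s)}/b$. As $U_x=V_x=0$, equation (\ref{flat}) shows that the
unit vector
$$
   e=FU/b=(\sinh\zeta\,e_1+\sqrt h\,e_3)/b
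$$
does not depend on $(x,y)$. Since
$1-\langle N,e\rangle^2=(s+\sin^2\theta)/b^2>0$, the longitude $\psi$ of
$N$ about $e$ is defined, and
$$
   d\psi=\frac{\langle e,N\times dN\rangle}{1-\langle N,e\rangle^2}
   =b\,dx+\frac{b\sqrt{s(1+s)}}{s+\sin^2\theta}\,dy .
$$
For a period $\gamma=(X,jY)$, with $X\in\R$ and $j\in\Z$, the rotation
$F(\gamma)$ fixes $e$ and takes $N(0)$ to $N(\gamma)$. Hence
\begin{equation}\label{angle}
   F(\gamma)=\exp[p\,e],\qquad p=Xb+j\rho,\qquad
   \rho:=\int_0^Y\psi_y\,dy .
\end{equation}
By (\ref{dexp}),
$$
   \rho'=\langle e,f(0,Y)\rangle
   =\frac1b\int_0^Y\langle U,V'\rangle\,dy=\frac{Y(s+\sigma)}{b},
$$
so that $\rho_b=Y(s+\sigma)/\sqrt{s(1+s)}$. Differentiating once more, we
find that
\begin{equation}\label{sign}
   \rho_{bb}\ \hbox{ has the sign of }\ s-s_h,\qquad
   s_h:=\frac{\sigma}{1-2\sigma}.
\end{equation}

Given $\nu>0$, consider the two periods
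\begin{equation}\label{per}
   \gamma_1=\Big(\frac{2\pi-2\rho(\nu)}{b(\nu)},\,2Y\Big),\qquad
   \gamma_2=\Big(\frac{2\pi}{b(\nu)},\,0\Big),
\end{equation}
with rotation angles $p_1(\zeta)$ and $p_2(\zeta)$, and put
$\Delta=\rho-b\rho_b$. At $\zeta=\nu$ we have $p_1=p_2=2\pi$ and
\begin{equation}\label{jet}
   (p_1)_b=\frac2b\,(\pi-\Delta),\qquad (p_1)_{bb}=2\rho_{bb},\qquad
   (p_2)_b=\frac{2\pi}b .
\end{equation}
Thus the surface at $\zeta=\nu$ closes along $\gamma_1$ if $\Delta=\pi$.
We call it \emph{balanced}\footnote{This condition plays the part that
the vanishing of the force of \cite{kks89} would play for a surface of
constant mean curvature.} if, in addition, $\rho_{bb}=0$.

To find a balanced surface we examine the analytic function
$D(h)=\Delta(h,s_h)$. As $\Delta_b=-b\rho_{bb}$, it follows from
(\ref{sign}) that $D(h)$ is the maximum of $\Delta(h,s)$ over $s>0$.
Explicitly,
$$
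   \Delta=\int_0^{2\pi}\frac{q(h\sin^2t)\,dt}{\sqrt{1-h\sin^2t}},
$$
where
$$
   q(z)=b\,\Big(\frac{\sqrt{s(1+s)}}{s+z}-\frac{s+z}{\sqrt{s(1+s)}}\Big).
$$
The function $q$ is decreasing, and the mean of $q(h\sin^2t)$ over
$[0,2\pi]$ is
$$
   G=\frac{1+s-(s+h/2)\sqrt{1+h/s}}{\sqrt{1+s}} .
$$
For $h=s=\frac13$ we have $q\geq q(h)=0$ on $[0,h]$, whence
$$
   D(\tfrac13)\geq2\pi G=\pi\sqrt3\,\Big(\frac43-\frac1{\sqrt2}\Big)>\pi .
$$
For an estimate in the other direction, note that
$$
   \Big(s+\frac h2\Big)^2\Big(1+\frac hs\Big)
   -\Big(s+h+\frac{h^2}{8s+h}\Big)^2
   =\frac{h^3(8s^2+5sh+h^2)}{4s(8s+h)^2}>0 .
$$
For $h=\frac49$ this gives
$$
   G\leq\frac{1}{9\sqrt{1+s}}\,\Big(5-\frac4{18s+1}\Big).
$$
The derivative of the right hand side has the sign of
$\frac{144(1+s)}{(18s+1)^2}+\frac4{18s+1}-5$, which is negative for
$s\geq\frac25$. Its value at $s=\frac25$ is
$\frac{185}{369}\sqrt{5/7}<0.425$. Now (\ref{est}) gives $s_h\geq\frac25$
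and $Y\leq2\pi(9/5)^{1/4}<2\pi\cdot1.16$. By Chebyshev's inequality,
$$
   D(\tfrac49)\leq YG<2\pi\cdot1.16\cdot0.425<\pi .
$$
Consequently $D-\pi$ changes sign at an isolated zero
$h_*\in(\frac13,\frac49)$. We fix such a zero and define $\nu_*>0$ by
$\sinh^2\nu_*=s_{h_*}$. Then $\sin^2\theta\leq h_*<\frac49$ and
$\cosh2\nu_*=1/(1-2\sigma)>\frac32$, that is,
\begin{equation}\label{bounds}
   |\tan\theta|<\frac2{\sqrt5},\qquad \sinh2\nu_*>\frac{\sqrt5}2 .
\end{equation}

Take $h=h_*$, $\zeta=\nu=\nu_*$ and
$$
   r\in J:=\big[\,2/\sqrt5,\ \sqrt5/2\,\big].
$$
Then (\ref{imm}) holds. Using $L_i=(p_i-2\pi)e$ and (\ref{jet}), we see
that $g$ immerses the cylinder $\R^2/\Z\gamma_1$ and that $R_{\gamma_2}$
is a non-zero translation along $e$. By (\ref{angle}) the shifts in $x$
act as screw motions,
$$
   g_x=be\times g+(be)'=be\times(g-o)+b'e,
$$
where $o$ is a point of their common axis. The component $g^\perp$ of
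$g-o$ orthogonal to $e$ is therefore $g_x\times e/b$, and (\ref{uv}) and
(\ref{dfdn}) give
$$
   2b^2\langle g^\perp,N\rangle=2\langle g_x\times FU,N\rangle
   =\sin2\theta-r\cos2\theta+r\cosh2\nu_* .
$$
This is at least $r\cosh2\nu_*-\sqrt{1+r^2}$, which is positive because
$r\sinh2\nu_*>1$ by (\ref{bounds}). So $g$ avoids the axis and is
transversal to the rays that leave the axis orthogonally. Its longitude
and height therefore define a local diffeomorphism
$\R^2/\Z\gamma_1\to S^1\times\R$. This map is proper, as $\gamma_2$ changes
the height by a non-zero constant, and hence is a covering. Its degree is
the winding number of $g^\perp$ along $\gamma_1$. Since
$\langle g^\perp,N\rangle>0$, this equals the winding number of $N$ about
$e$, which is $p_1/2\pi=1$. So $g$ is a radial graph over a round
cylinder, and we have shown:

\begin{lem}
For $h=h_*$, $\zeta=\nu=\nu_*$ and every $r\in J$, the map $g$ properly
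embeds $\R^2/\Z\gamma_1$ as a balanced helicoidal surface, and
$R_{\gamma_2}$ is a non-zero translation.
\end{lem}

\section{Bending the helicoidal surface into tori}
We now perturb the pendulum. Given $\nu$ and $\varepsilon$, consider the
following system for $(\theta,w,u)\in\R\times\R\times\R^3$:
\begin{equation}\label{sys}
\begin{aligned}
   \theta_x&=\varepsilon u_3, & \theta_y&=w,\\
   u_x&=u\times U(\nu), & u_y&=u\times V(\nu),\\
   w_x&=\varepsilon\,(u\times V(\nu))_3,\quad &
   w_y&=\varepsilon\,(u\times U(\nu))_3-\sin\theta\cos\theta .
\end{aligned}
\end{equation}
Here $U$ and $V$ are given by (\ref{uv}), with $\theta_x$ and $\theta_y$
taken from the first line. Thus (\ref{sys}) defines two vector fields on
$\R^5$, and we check that they commute. The last line says that
$\theta_{xy}=\theta_{yx}$ and that (\ref{sg}) holds. Hence (\ref{flat})
holds, which gives $u_{xy}=u_{yx}$. Next,
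\begin{align*}
   (u_3)_{xx}&=T-(\sinh^2\nu+\sin^2\theta)\,u_3,\\
   (u_3)_{yy}&=T-(\cosh^2\nu-\sin^2\theta)\,u_3,
\end{align*}
where $T=\sum_{i=1}^2u_i\,(\theta_yU_i(\nu)+\theta_xV_i(\nu))$. So
$(u_3)_{xx}-(u_3)_{yy}=u_3\cos2\theta$, and this yields $w_{xy}=w_{yx}$.

The system has a conserved quantity that is a Laurent polynomial in
$\exp\zeta$. Abbreviate $S=\sinh(\zeta-\nu)$ and $C=\cosh(\zeta-\nu)$, and
put
$$
   \xi=S\,U(\zeta)+\varepsilon\hat u,\qquad \hat u=(u_1,u_2,Cu_3).
$$
The addition formulas for $\sinh$ and $\cosh$ give
\begin{align*}
   \hat u_x-\hat u\times U(\zeta)
   &=-S\,\big(-u_3\sinh\zeta\sin\theta,\ u_3\cosh\zeta\cos\theta,\
     (u_3)_y\big),\\
   \hat u_y-\hat u\times V(\zeta)
   &=-S\,\big(-u_3\cosh\zeta\sin\theta,\ u_3\sinh\zeta\cos\theta,\
     (u_3)_x\big).
\end{align*}
After multiplication by $\varepsilon$, the right hand sides become
$-SU_x(\zeta)$ and $-SV_x(\zeta)$. With (\ref{flat}) it follows that
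$\xi_x=\xi\times U(\zeta)$ and $\xi_y=\xi\times V(\zeta)$. In other words,
$F\xi$ does not depend on $(x,y)$. Moreover,
$$
   |\xi|^2=S^2(\sinh^2\zeta+E)+2\varepsilon SC\,I+\varepsilon^2|u|^2,
$$
where $I=\langle u,U(\nu)\rangle$ and
$$
   E=w^2+\sin^2\theta+2\varepsilon\,(u_1V_1(\nu)+u_2V_2(\nu))
   +\varepsilon^2u_3^2 .
$$
Hence $|u|^2$, $I$ and $E$ are first integrals of (\ref{sys}) for
$\varepsilon\neq0$, and by continuity also for $\varepsilon=0$.

From now on $(h,\nu,\varepsilon)$ is close to $(h_*,\nu_*,0)$, and we take
the solution with initial value
$$
   (\theta,w,u)(0)=z_0:=(0,\sqrt h,e_2).
$$
It has $|u|=1$, $I=0$ and $E=h$. In particular $u$ and $w$ are bounded,
so the solution exists on all of $\R^2$. It is analytic in $(x,y)$ and in
the parameters. Also
$\sin^2\theta\leq h+2|\varepsilon|\cosh\nu<\frac49$, so that (\ref{imm})
holds for all $r\in J$.

For $\varepsilon=0$ the function $\theta$ is the pendulum of the previous
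section and $u=F^{-1}e_2$, with $F$ taken at $\zeta=\nu$. The solution
therefore returns to $z_0$ at both points (\ref{per}). These periods
persist. Indeed, at $z_0$ and for $\varepsilon=0$, the differentials of
$|u|^2$, $I$ and $E$ are
$$
   2\,du_2,\qquad \cosh\nu\,d\theta+\sinh\nu\,du_1+\sqrt h\,du_3,\qquad
   2\sqrt h\,dw .
$$
So $(\theta,u_3,|u|^2,I,E)$ are coordinates on a fixed neighbourhood of
$z_0$ for all nearby parameters, and a point of our solution in this
neighbourhood equals $z_0$ as soon as $\theta=u_3=0$. At $z_0$ we have
$\theta_x=0$, $\theta_y=\sqrt h$ and $(u_3)_x=-\sinh\nu$. Hence the
implicit function theorem applies to the equations $\theta=u_3=0$. It
continues (\ref{per}) to linearly independent periods
$\gamma_i(h,\nu,\varepsilon)$ of $(\theta,w,u)$, which are analytic in the
parameters.

For $\zeta$ close to $\nu_*$ the rotations $F(\gamma_i)$ are close to the
identity, so $F(\gamma_i)=\exp[L_i]$ with small analytic functions
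$L_i(\zeta,h,\nu,\varepsilon)$. They fix
$$
   \xi(0)=b\sinh(\zeta-\nu)\,e+\varepsilon\,e_2,
$$
where $b$ and $e\perp e_2$ are the same functions of $(\zeta,h)$ as
before. Thus $L_i\times\xi(0)=0$. For $\varepsilon=0$ we know that
$L_i=(p_i-2\pi)e$, so $\langle L_i,e_2\rangle=\varepsilon m_i$ with
analytic functions $m_i$. We conclude, first for $\varepsilon\neq0$ and
then by continuity, that
\begin{equation}\label{m}
   L_i=m_i\,\xi(0),\qquad
   m_i|_{\varepsilon=0}=\frac{p_i-2\pi}{b\sinh(\zeta-\nu)} .
\end{equation}
By (\ref{jet}), $m_2$ is positive. Set
$$
   Q=|L_2|^2=m_2^2\,\big(b^2\sinh^2(\zeta-\nu)+\varepsilon^2\big).
$$
The closing conditions (\ref{close}) are satisfied if, with
$\varphi=2\pi/n$,
\begin{align}
   Q'(\chi)&=0, & Q(\chi)&=\varphi^2,\label{long}\\
   m_1(\chi)&=0, & m_1'(\chi)&=0.\label{short}
\end{align}
These are four equations for $(\chi,\varepsilon,h,\nu)$. Notice that, in
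the limit $\varepsilon=0$ and $\chi=\nu$, the denominator in (\ref{m})
turns (\ref{short}) into a \emph{triple} zero of $p_1-2\pi$. This is why
the helicoidal surface had to be balanced.

We solve (\ref{long}) first, treating $\varphi$ as a small real parameter.
We have $Q'=(\zeta-\nu)c_1+\varepsilon^2c_2$ with analytic functions
$c_1>0$ and $c_2$. So $Q'(\chi)=0$ has a locally unique analytic solution
$\chi=\nu+O(\varepsilon^2)$, at which $Q''>0$. Then
$Q(\chi)=(\varepsilon c_3)^2$ with an analytic function $c_3>0$, and
$\varepsilon c_3=\varphi$ can be solved for $\varepsilon$. This gives
$\chi$ and $\varepsilon$ as analytic functions of $(h,\nu,\varphi)$, with
$\chi=\nu$ and $\varepsilon=0$ at $\varphi=0$. For later use we record
that, at these solutions and for small $\varphi>0$,
\begin{equation}\label{jac}
   \det\frac{\partial(Q',Q)}{\partial(\chi,\varepsilon)}
   =Q''\,Q_\varepsilon>0 .
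\end{equation}

It remains to find a zero of
$\Phi_\varphi(h,\nu):=(m_1(\chi),m_1'(\chi))$. By (\ref{jet}) and
(\ref{m}), the map $\Phi_0$ is obtained from
$(\pi-\Delta,\rho_{bb})|_{\zeta=\nu}$ by applying a lower triangular matrix
function with positive diagonal. Use $h$ and $\tau=\sinh^2\nu-s_h$ as
coordinates, and consider a small rectangle
$$
   W=\{\,|h-h_*|\leq\eta_1,\ |\tau|\leq\eta_2\,\}.
$$
Choose $\eta_1$ so that $h_*$ is the only zero of $D-\pi$ with
$|h-h_*|\leq\eta_1$. Then choose $\eta_2$ so that $\pi-\Delta$ has
constant and opposite signs on the two sides $h=h_*\pm\eta_1$. By
(\ref{sign}), $\rho_{bb}$ has the sign of $\tau$. Hence $(h_*,\nu_*)$ is
the only zero of $\Phi_0$ in $W$, and $\Phi_0|_{\partial W}$ has winding
number $\pm1$. For all large $n$, therefore,
\begin{equation}\label{deg}
   \Phi_{2\pi/n}|_{\partial W}\ \hbox{ has no zero and has winding number }
   \pm1 .
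\end{equation}
So $\Phi_{2\pi/n}$ has zeros in $W$, and all of them tend to
$(h_*,\nu_*)$ as $n\to\infty$. By the Lemma of Section~2, each zero and
each $r\in J$ yield an immersed torus.

We claim that \emph{all} of these tori are embedded once $n$ is large.
Otherwise there is a sequence of non-embedded ones, $g_n$, with
$n\to\infty$ and $r_n\to r\in J$. Parametrize them by
$t_1\gamma_1+t_2\gamma_2$, where $(t_1,t_2)\in(\R/\Z)\times\R$. Then $g_n$
converges, smoothly on compact sets, to the embedding in the Lemma of
Section~3. The rotations $R_n=R_{\gamma_2}$ converge to a non-zero
translation. Let $Z=(\R/\Z)\times[0,1]$. A double point of the torus has
the form
$$
   g_n(z)=g_n(\tilde z+(0,j))=R_n^j\,g_n(\tilde z),
$$
with $z,\tilde z\in Z$, $|j|\leq n/2$ and $z\neq\tilde z+(0,j)$. As $R_n$
is a rotation through $2\pi/n$,
$$
   2\max_Z|g_n|\geq|R_n^j(0)|
   =\frac{|\sin(\pi j/n)|}{\sin(\pi/n)}\,|R_n(0)|
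   \geq\frac{2|j|}{\pi}\,|R_n(0)| .
$$
Thus $|j|\leq j_0$, with $j_0$ independent of $n$. But on the compact set
$(\R/\Z)\times[-j_0,j_0+1]$ the maps $g_n$ converge in $C^1$ to an
embedding, so they are eventually injective there. This contradiction
proves the claim.

The same chord estimate, with $j=\lfloor n/2\rfloor$, shows that the
diameters of the tori tend to infinity with $n$. Since $\delta=1/r$ ranges
over $J$ when $r$ does, we obtain our main result:

\begin{thm}
There is an $n_0$ such that, for every integer $n\geq n_0$ and every
$\delta$ with $\frac45\leq\delta^2\leq\frac54$, some real analytic embedded
torus in $\R^3$ satisfies
$$
   (\kappa_1-1)(\kappa_2-1)=-\delta^2
$$
and is invariant under a rotation of order $n$. For each such $\delta$,
these tori fall into infinitely many congruence classes.
\end{thm}

\section{Deformation of the tori into hyperbolic space}
Fix $n\geq n_0$ and $r\in J$. We now vary the curvature $k$ of the ambient
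space\footnote{For fixed $\theta$ and $\chi$ this deformation preserves the
curvature line coordinates and, like Lawson's correspondence, changes the
space form. Compare the deformation of flat fronts in \cite{bhr10}.}. As a
model of the space form we take the component of
$$
   \{(z,z_4)\in\R^3\times\R\,:\,k|z|^2+z_4^2=1\}
$$
that contains $(0,1)$. Its infinitesimal isometries are the matrices
$$
   A(a,v)=\begin{pmatrix}[a]&v\\-k\,v^t&0\end{pmatrix},\qquad a,v\in\R^3 .
$$
For $k\neq0$, the map $A(a,v)\mapsto(a+\sqrt k\,v,\,a-\sqrt k\,v)$
identifies the complexified Lie algebra with two copies of
$(\C^3,\times)$. For a real analytic function $\beta$ of $\zeta$ and small
$|k|$, put
$$
   \beta^+=\frac{\beta(\chi+\sqrt k)+\beta(\chi-\sqrt k)}2,\qquad
   \beta^-=\frac{\beta(\chi+\sqrt k)-\beta(\chi-\sqrt k)}{2\sqrt k} .
$$
These are real and analytic in $k$, and reduce to $\beta(\chi)$ and
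$\beta'(\chi)$ at $k=0$. By (\ref{flat}) we can solve
$$
   d\mathcal F=\mathcal F\,\big(A(U^+,U^-)\,dx+A(V^+,V^-)\,dy\big),\qquad
   \mathcal F(0)=1 .
$$
For $k=0$ this is the Euclidean frame formed by $F$ and $f$. In general
the columns $(E_1,E_2,N,f)$ of $\mathcal F$ satisfy
\begin{align*}
   df&=\frac{\sinh\sqrt k}{\sqrt k}\,
      (\cos\theta\,\omega_1E_1+\sin\theta\,\omega_2E_2),\\
   dN&=\cosh\sqrt k\,(\sin\theta\,\omega_1E_1-\cos\theta\,\omega_2E_2),
\end{align*}
with $\omega_i$ taken at $\zeta=\chi$. Let $c_k=\cos(r\sqrt k)$ and
$d_k=\sin(r\sqrt k)/\sqrt k$. The parallel front $g=c_kf+d_kN$ has the unit
normal $kd_kf-c_kN$. Where it immerses we have
$df=(c_k-d_k\kappa_i)\,dg$ and $dN=(kd_k+c_k\kappa_i)\,dg$ in the $i$-th
principal direction. Therefore
$$
   \frac{\tanh^2\sqrt k}{k}\,(kd_k+c_k\kappa_1)(kd_k+c_k\kappa_2)
   +(c_k-d_k\kappa_1)(c_k-d_k\kappa_2)=0 .
$$
For small $|k|$ this is a linear Weingarten relation of hyperbolic type.

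With $\theta$ as in the previous section, we replace (\ref{long}) and
(\ref{short}) by
\begin{equation}\label{closek}
   Q^-=0,\qquad Q^+=(2\pi/n)^2,\qquad m_1^+=m_1^-=0 .
\end{equation}
By (\ref{jac}), the first two equations determine $(\chi,\varepsilon)$ as
continuous functions of $(h,\nu)\in W$ and of small $k$, which extend the
Euclidean solution. The resulting map $(m_1^+,m_1^-)$ tends to
$\Phi_{2\pi/n}$, uniformly on $W$, as $k\to0$. By (\ref{deg}) it has a
zero. So (\ref{closek}) has solutions for all small $k$, and as $k\to0$
they accumulate only at the Euclidean solutions found before.

For $k\neq0$ the adjoint action of $\mathcal F$ is given by the pair of
complex rotations $F|_{\zeta=\chi\pm\sqrt k}$, since both solve the same
initial value problem. At $\zeta=\chi\pm\sqrt k$, equations (\ref{closek})
give $L_1=0$ and $\langle L_2,L_2\rangle=(2\pi/n)^2$, whence
$F(\gamma_1)=F(\gamma_2)^n=1$. Thus the orthogonal matrices
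$\mathcal F(\gamma_1)$ and $\mathcal F(\gamma_2)^n$ have trivial adjoint
action, and so equal $\pm1$. As $k\to0$ they tend to the Euclidean
monodromies, which are the identity. Both signs are therefore positive for
small $|k|$, and $g$ descends to $\R^2/(\Z\gamma_1+\Z n\gamma_2)$.

Regard these surfaces as maps of one fixed torus into $\R^4$. Along any
sequence $k\to0$, a subsequence converges smoothly to one of the Euclidean
tori, all of which are embedded. Hence $g$ is an embedding, of bounded
diameter, for all small $k$ of either sign. Rescaling the ambient metric
to curvature $\pm1$, we conclude:

\begin{thm}
Every open ball in $H^3$ or in $S^3$ contains a real analytic embedded
linear Weingarten torus of hyperbolic type.
\end{thm}

The interval $J$ was chosen so that all estimates can be checked by hand.
A numerical evaluation, which is not used above, gives $h_*\approx0.386$
and indicates that the same tori are embedded for
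$0.8\leq\delta\leq1.25$. We have not determined the exact set of
$\delta\in(0,\sqrt3)$ for which (\ref{lw}) has a closed embedded solution.

\begin{thebibliography}{99}

\bibitem{al58} A D Alexandrov:
{\it Uniqueness theorems for surfaces in the large V\/};
Vestnik Leningrad Univ 13 (1958) 5--8

\bibitem{bo94} A Bobenko:
{\it Surfaces in terms of 2 by 2 matrices. Old and new integrable
cases\/}; in Harmonic maps and integrable systems, Vieweg (1994) 83--127

\bibitem{bhr10} F Burstall, U Hertrich-Jeromin, W Rossman:
{\it Lie geometry of flat fronts in hyperbolic space\/};
C R Math Acad Sci Paris 348 (2010) 661--664

\bibitem{bhr12} F Burstall, U Hertrich-Jeromin, W Rossman:
{\it Lie geometry of linear Weingarten surfaces\/};
C R Math Acad Sci Paris 350 (2012) 413--416

\bibitem{camu17} P Caldiroli, M Musso:
{\it Embedded tori with prescribed mean curvature\/};
arXiv:1709.08495

\bibitem{ch55} S S Chern:
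{\it On special W-surfaces\/};
Proc Amer Math Soc 6 (1955) 783--786

\bibitem{cft03} A Corro, W Ferreira, K Tenenblat:
{\it Ribaucour transformations for constant mean curvature and linear
Weingarten surfaces\/}; Pacific J Math 212 (2003) 265--296

\bibitem{ekt93} N Ercolani, H Kn\"orrer, E Trubowitz:
{\it Hyperelliptic curves that generate constant mean curvature tori in
$\R^3$\/}; in Integrable systems, Progr Math 115 (1993) 81--114

\bibitem{gmm03} J G\'alvez, A Mart\'{\i}nez, F Mil\'an:
{\it Linear Weingarten surfaces in $\R^3$\/};
Monatsh Math 138 (2003) 133--144

\bibitem{hmt15} U Hertrich-Jeromin, K Mundilova, E-H Tjaden:
{\it Channel linear Weingarten surfaces\/};
J Geom Symmetry Phys 40 (2015) 25--33

\bibitem{ho51} H Hopf:
{\it \"Uber Fl\"achen mit einer Relation zwischen den
Hauptkr\"ummungen\/}; Math Nachr 4 (1951) 232--249

\bibitem{kks89} N Korevaar, R Kusner, B Solomon:
{\it The structure of complete embedded surfaces with constant mean
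curvature\/}; J Differential Geom 30 (1989) 465--503

\bibitem{kust05} W K\"uhnel, M Steller:
{\it On closed Weingarten surfaces\/};
Monatsh Math 146 (2005) 113--126

\bibitem{lo08} R L\'opez:
{\it Rotational linear Weingarten surfaces of hyperbolic type\/};
arXiv:math/0610543

\bibitem{mest93} M Melko, I Sterling:
{\it Application of soliton theory to the construction of pseudospherical
surfaces in $\R^3$\/}; Ann Global Anal Geom 11 (1993) 65--107

\bibitem{muni19} E Musso, L Nicolodi:
{\it Topologically embedded helicoidal pseudospherical cylinders\/};
Nonlinearity 32 (2019) 22--45

\bibitem{pist89} U Pinkall, I Sterling:
{\it On the classification of constant mean curvature tori\/};
Ann of Math 130 (1989) 407--451

\bibitem{rose94} H Rosenberg, R Sa Earp:
{\it The geometry of properly embedded special surfaces in $\R^3$; e.g.,
surfaces satisfying $aH+bK=1$, where $a$ and $b$ are positive\/};
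Duke Math J 73 (1994) 291--306

\bibitem{sy85} A Sym:
{\it Soliton surfaces and their applications\/};
Lecture Notes in Phys 239 (1985) 154--231

\bibitem{vo59} K Voss:
{\it \"Uber geschlossene Weingartensche Fl\"achen\/};
Math Ann 138 (1959) 42--54

\bibitem{we86} H Wente:
{\it Counterexample to a conjecture of H Hopf\/};
Pacific J Math 121 (1986) 193--243

\end{thebibliography}

\end{document}
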